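\documentclass[10pt]{article}

\usepackage{hyperref}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ce}{\mathbb{C}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}

\title{On unit triangles in separated point sets of minimum diameter\footnote{2020 Mathematics Subject Classification: 52C10, 52C15, 52C25.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

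\begin{document}

\maketitle

\begin{abstract}
\noindent
A set of $n$ points in the plane with mutual distances at least $1$ is called extremal if its diameter is as small as possible. Erd\H{o}s conjectured in 1994 that, for large $n$, an extremal set contains the vertices of an equilateral triangle of side $1$. Stewart (arXiv:2612.41492) proved this for those large $n$ that have only finitely many incongruent extremal sets. We settle the existence form of the conjecture with no such hypothesis: for every large $n$, each extremal set can be moved continuously, through extremal sets, to one that contains at least $c\sqrt n$ unit triangles. We also describe every possible counterexample to the conjecture in its original form. After an arbitrarily small perturbation, it consists of an almost closed ring of unit segments along the boundary, inside which all points are loose. We do not rule out such rings.
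\end{abstract}

\section{Introduction}

We identify the Euclidean plane with $\Ce$, and write $\langle x,y\rangle$ for the inner product and $x\wedge y$ for the determinant of two vectors. A finite set is \emph{separated} if any two of its points are at distance at least $1$, that is, if it is the set of centers of a packing of disks of unit diameter. Let $D(n)$ be the least diameter of a separated set of $n$ points. A separated set of $n$ points with diameter $D(n)$ is called \emph{extremal}. Labelling the points, we regard the extremal sets as forming a closed semialgebraic subset of $\Ce^n$. A \emph{unit triangle} is a triple of points at mutual distance $1$.

The problem of finding $D(n)$ goes back to Bateman and Erd\H{o}s \cite{BaEr}, who give its values for $n\le 7$. The case $n=8$ was solved by A. Bezdek and Fodor \cite{BeFo}. Thue's theorem gives $D(n)\sim(2\sqrt3\,n/\pi)^{1/2}$, so a large extremal set is on average as dense as the triangular lattice. This gives no information about distances that are exactly $1$, and for $n=4,5,6$ the extremal sets have no unit triangle. Erd\H{o}s \cite{Er} made the following conjecture, which is Problem 99 in \cite{Bl}.

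\begin{conjecture}\label{conj}
If $n$ is sufficiently large, then every extremal set of $n$ points contains a unit triangle.
\end{conjecture}

The closest earlier result is due to Stewart \cite{St}. Let $h(n)$ be the number of incongruent extremal sets of $n$ points. Stewart proved that the conclusion of Conjecture~\ref{conj} holds if $n$ is large and $h(n)$ is finite. A single loose point makes $h(n)$ infinite, and this happens already for $n=8$. When $h(n)$ is infinite, the theorem of \cite{St} does not provide even one extremal set with a unit triangle. The main goal of this paper is to provide one for every large $n$ (Theorem~\ref{main}). Our proofs do not use \cite{St}.

We need some terminology. Let $X$ be an extremal set of $n\ge4$ points. A segment joining two points of $X$ is a \emph{strut} if its length is $1$, and a \emph{cable} if its length is $D(n)$. The endpoints of the struts and cables form the \emph{backbone} of $X$, and the other points of $X$ are \emph{rattlers}. We call $X$ \emph{reduced} if all extremal sets sufficiently close to $X$ have the same struts and cables as $X$. A small perturbation creates no new struts or cables. Hence every neighborhood of an extremal set contains a reduced one: take an extremal set in a smaller open neighborhood with the fewest struts and cables. This is the analogue of the irreducible graphs of Sch\"utte and van der Waerden \cite{ScWa}. Our first result says that a reduced backbone has almost as many constraints as degrees of freedom.

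\begin{theorem}\label{backbone}
If $Y$ is the backbone of a reduced extremal set, then the total number of struts and cables is at least $2|Y|-15$.
\end{theorem}

Our second result describes the extremal sets that have few unit triangles.

\begin{theorem}\label{ring}
For every $\varepsilon>0$ there are $c>0$ and $n_0$ with the following property. Let $X$ be an extremal set of $n\ge n_0$ points with fewer than $c\sqrt n$ unit triangles. Then there are extremal sets $X'$ arbitrarily close to $X$, each containing the vertices of a convex polygon $Q$ such that
\begin{itemize}
\item[(i)] $Q$ contains a disk of diameter $(1-\varepsilon)D(n)$;
\item[(ii)] at most one side of $Q$ is not a strut, and at least $(\pi-\varepsilon)D(n)$ sides are struts;
\item[(iii)] every point of $X'$ in the interior of $Q$ is a rattler.
\end{itemize}
\end{theorem}

The rattlers in (iii) can be rearranged, and this leads to our main result.

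\begin{theorem}\label{main}
There are $c>0$ and $n_0$ such that every extremal set of $n\ge n_0$ points can be moved continuously, through extremal sets, to one with at least $c\sqrt n$ unit triangles. In particular, for every $n\ge n_0$ there is an extremal set of $n$ points that contains a unit triangle.
\end{theorem}

If $h(n)$ is finite, then a continuous family of extremal sets stays in one congruence class. So we obtain a quantitative form of the theorem of \cite{St}.

\begin{corollary}
If $n\ge n_0$ and an extremal set of $n$ points is isolated up to congruence, then it has at least $c\sqrt n$ unit triangles. If $h(n)$ is finite, this applies to all extremal sets of $n$ points.
\end{corollary}

\begin{remark}
The case $n=8$ illustrates both theorems. The extremal sets consist of a regular heptagon of side $1$ and one point inside it \cite{BeFo}. There is no unit triangle when this point is at the center, and the point can be moved until it forms one with a side.
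\end{remark}

\begin{remark}
Conjecture~\ref{conj} itself is not proved here. By Theorem~\ref{ring}, it would follow if one could show that a ring as in (i)--(iii) is never optimal for large $n$. The constants $c$ and $n_0$ come from a compactness argument and are not explicit.
\end{remark}

Several standard tools enter the proofs. Theorem~\ref{backbone} uses Maxwell liftings and Connelly's stress energy \cite{Co}. For Theorem~\ref{ring} we start from Euler's formula, as is done for triangle-free minimum distance graphs by Swanepoel \cite{Sw} and Eppstein \cite{Ep}. We then follow strips of rhombi, as in de Bruijn \cite{dB}, and control the lattice orientation by a bound on its total variation, as in \cite{DNP}. The three theorems are proved in order in the next three sections.

\section{Proof of Theorem~\ref{backbone}}

Let $X$ be a reduced extremal set with backbone $Y$, and put $D=D(n)$. A separated set of $n$ points with diameter at most $D$ is extremal. Therefore
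\begin{equation}\label{reduced}
\text{no small motion of $X$ that keeps all distances in $[1,D]$ changes the length of a strut or a cable.}
\end{equation}
We use the following elementary facts. Two struts meet at most in a common endpoint, where their angle is at least $\pi/3$. If $pq$ is a cable, then $p$ is an extreme point of $\conv X$ with outer normal $p-q$. Any two cables intersect, so distinct cables are not parallel.

A \emph{chain} is a cable that is a union of struts. Two chains have a common point of $X$, and their lines form an angle of at least $\pi/3$. So there are at most three chains.

A \emph{member} is a strut or a cable. A \emph{flex} is a map $u:Y\to\Ce$ such that $\langle u_p-u_q,p-q\rangle=0$ for each member $pq$. Let $\mathcal F$ be the space of flexes that vanish at the endpoints of all chains. It has codimension at most $12$ in the space of all flexes, so it suffices to show that $\dim\mathcal F\le3$.

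Let $\omega$ assign nonnegative weights, not all zero, to the members. We say that $\omega$ is in \emph{equilibrium} at $p$ if
\[
\sum_{pq\ \rm strut}\omega_{pq}(p-q)=\sum_{pq\ \rm cable}\omega_{pq}(p-q),
\]
and that $\omega$ is a \emph{stress} if this holds for all $p\in Y$. The members of positive weight form the \emph{support} of $\omega$. For a real or complex function $u$ on $Y$ put
\[
\cQ_\omega(u)=\sum_{pq\ \rm strut}\omega_{pq}|u_p-u_q|^2-\sum_{pq\ \rm cable}\omega_{pq}|u_p-u_q|^2 .
\]

\begin{lemma}\label{alternative}
Let $u$ be a flex that vanishes on a proper subset $Z$ of $Y$, possibly empty. Then there are weights $\omega$, supported on members with an endpoint outside $Z$ and in equilibrium at all points of $Y\setminus Z$, such that $\cQ_\omega(u)\le0$.
\end{lemma}

\begin{proof}
Move each $p\in Y$ to $p+tu_p+t^2z_p$, where $z=0$ on $Z$. The squared length of a member $pq$ changes by
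\[
t^2\big(|u_p-u_q|^2+2\langle p-q,z_p-z_q\rangle\big)+O(t^3).
\]
By (\ref{reduced}), no $z$ makes the bracket positive for all struts and negative for all cables that have an endpoint outside $Z$. The theorem of the alternative for strict linear inequalities now gives $\omega$.
\end{proof}

Next we lift a stress $\omega$ to a convex function. Equilibrium at an extreme point of the support shows that the support contains $k\ge1$ cables. Replace each such cable $pq$ by two rays of weight $D\omega_{pq}$, one from $p$ in the direction $p-q$ and one from $q$ in the direction $q-p$. These rays and the struts of the support form a plane network, and at each vertex the weighted unit vectors along the edges sum to zero. Hence there is a convex piecewise affine function $\psi$ on the plane whose gradient jumps across each edge by the weight of that edge. The components of the complement of the network, called \emph{cells}, are the maximal open sets on which $\psi$ is affine.

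Let $C_1,\dots,C_{2k}$ be the unbounded cells in cyclic order, and let $\psi=\Pi_j$ on $C_j$, with $\Pi_j$ affine. The two rays of a cable lie on one line and have the same weight, so $\Pi_j+\Pi_{j+k}$ does not depend on $j$. Subtracting an affine function from $\psi$, we may assume that
\begin{equation}\label{odd}
\Pi_{j+k}=-\Pi_j\quad\text{for all }j.
\end{equation}
Then $\psi\ge|\Pi_j|$ for all $j$. No $\Pi_j$ is identically zero, so $\psi>0$ in every cell.

\begin{lemma}\label{energy}
If $u\in\mathcal F$, $\omega$ is a stress and $\cQ_\omega(u)\le0$, then $u$ agrees with an infinitesimal isometry of the plane on the vertices of the support of $\omega$.
\end{lemma}

\begin{proof}
Call $\omega$ \emph{simple} if it is a sum of stresses each supported by a single chain and its struts. In that case the cable terms of $\cQ_\omega(u)$ vanish, and so $u=0$ on the support. Assume now that $\omega$ is not simple. Then $k\ge2$, since for $k=1$ the two unbounded cells are half-planes. Moreover, the support has at least three directions. Indeed, with only two directions equilibrium holds in each direction separately, and $\omega$ is simple.

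We show that $\cQ_\omega(f)\ge0$ for every real function $f$, with equality only if $f$ is affine on the support. Applied to the two coordinates of $u$, this shows that $u$ is affine on the support. An affine flex of members in three directions is an infinitesimal isometry, so the lemma follows.

Let $J$ assign a real number to each cell. Through each oriented edge of the network send the current equal to the value of $J$ on its left minus the value on its right. This current is conserved at every vertex. Prescribe $J$ on the unbounded cells so that, for each cable $pq$, the ray at $p$ carries the inward current $\omega_{pq}(f_p-f_q)$, and so that $J(C_{j+k})=-J(C_j)$. Let $I_{pq}$ be the resulting current through a strut $pq$ of the support, and put
\[
W=\sum_{pq\ \rm cable}\omega_{pq}(f_p-f_q)^2,\qquad N(J)=\sum_{pq\ \rm strut}\frac{I_{pq}^2}{\omega_{pq}} .
\]
Summation by parts gives $W=\sum_{\rm struts}I_{pq}(f_p-f_q)$, and therefore
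\begin{equation}\label{flow}
\cQ_\omega(f)=\sum_{pq\ \rm strut}\omega_{pq}\Big(f_p-f_q-\frac{I_{pq}}{\omega_{pq}}\Big)^2+W-N(J).
\end{equation}
We shall choose $J$ on the bounded cells so that $N(J)\le W$.

The Legendre transform $\psi^*$ is a convex piecewise affine function on the centrally symmetric polygon $\Omega$ with vertices $\nabla\Pi_j$. The vertices of its subdivision are the gradients of $\psi$ in the cells, so we may regard $J$ as a function on these vertices. Call a vertex of the network a \emph{node} if its degree is at least $3$. The pieces of $\psi^*$ correspond to the nodes, and the gradient of a piece is its node. A straight path of $m$ struts of weight $\omega$ between two consecutive nodes corresponds to an interior edge of length $\omega$, across which $\nabla\psi^*$ jumps by $m$. For a convex piecewise affine function $\chi$ on $\Omega$, write $[\chi]_{yy'}$ for the jump of its gradient across an edge $yy'$, and put
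\[
\cE_\chi(J)=\sum_{yy'\ \rm interior}\frac{[\chi]_{yy'}}{|y-y'|}\,\big(J(y)-J(y')\big)^2 .
\]
For a cable $pq$, follow its two rays inward to the first nodes $p'$ and $q'$, and write $p'-q'=\mu_{pq}(p-q)/D$. We pass along $D-\mu_{pq}$ struts, each of weight $D\omega_{pq}$. Hence
\begin{equation}\label{tails}
W-N(J)=W'-\cE_{\psi^*}(J),\qquad\text{where}\quad W'=\sum_{pq\ \rm cable}\frac{\mu_{pq}}{D}\,\omega_{pq}(f_p-f_q)^2 .
\end{equation}

Put $\chi(y)=\psi^*(y)+\psi^*(-y)$. This function is convex, and by (\ref{odd}) it vanishes on $\bd\Omega$. If $\chi\equiv0$, then $\psi^*$ is affine, there is only one node, and $\omega$ is simple. So $\chi<0$ in the interior of $\Omega$. The two sides of $\Omega$ that correspond to a cable $pq$ have length $D\omega_{pq}$, and the outer normal derivative of $\chi$ on them is $\mu_{pq}$.

Triangulate the pieces of $\chi$ without adding vertices. Among the functions on the vertices with the prescribed boundary values, let $J$ minimize $\cE_\chi$, and extend it affinely to the triangles. For an interior vertex $y$ with neighbors $y_1,\dots,y_m$ in cyclic order, let $\theta_j$ be the angle $y_jyy_{j+1}$, and put $h_j=(J(y_j)-J(y))/|y_j-y|$. The quadratic form
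\[
A_y(J)=\frac12\sum_j\frac{2h_jh_{j+1}-(h_j^2+h_{j+1}^2)\cos\theta_j}{\sin\theta_j}
\]
is the area of a polygon with outer normals $y_j-y$, expressed in its support numbers $h_j$. We claim that
\begin{equation}\label{identity}
\cE_\chi(J)-2W'=-2\sum_{y\ \rm interior}\chi(y)A_y(J).
\end{equation}
The left side is the sum, over all triangles and their sides $e$, of $-\langle\nabla\chi,\nu_e\rangle(\Delta_eJ)^2/|e|$. Here $\nu_e$ is the outer unit normal of the triangle and $\Delta_eJ$ is the increment of $J$ along $e$. This expression is linear in $\chi$, so it suffices to evaluate it for the function that is $1$ at $y$ and $0$ at the other vertices. The triangle $yy_jy_{j+1}$ then contributes $((h_j^2+h_{j+1}^2)\cos\theta_j-2h_jh_{j+1})/\sin\theta_j$, which proves (\ref{identity}).

By Minkowski's inequality for mixed areas and its equality case, the area form has exactly one positive direction, and its kernel consists of the support numbers of points (see \cite{BaGh}). The subdifferential of $\chi$ at $y$ is a polygon of area $A_y(\chi)>0$ with side lengths $[\chi]_{yy_j}$. The minimality of $J$ gives $\sum_jh_j[\chi]_{yy_j}=0$, which says that $J$ is orthogonal to $\chi$ for the form $A_y$. Hence $A_y(J)\le0$, with equality only if $J$ is affine near $y$. So $\cE_\chi(J)\le2W'$ by (\ref{identity}).

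Put $\tilde J(y)=-J(-y)$. This function has the same boundary values as $J$. The Cauchy--Schwarz inequality along the subdivided edges gives
\[
\cE_{\psi^*}(J)+\cE_{\psi^*}(\tilde J)\le\cE_\chi(J)\le 2W' .
\]
Using whichever of $J,\tilde J$ has the smaller energy in (\ref{flow}) and (\ref{tails}), we get $\cQ_\omega(f)\ge0$.

If $\cQ_\omega(f)=0$, then $\cE_\chi(J)=2W'$, so $J$ is affine near every interior vertex. Each interior edge of the triangulation has an interior endpoint, because $\chi$ is affine and negative along it. Hence $J$ is affine on $\Omega$. Then $I_{pq}/\omega_{pq}$ is a fixed linear function of $p-q$, and by (\ref{flow}) it equals $f_p-f_q$. The network is connected, so $f$ is affine on the support.
\end{proof}

\begin{lemma}\label{pinned}
If $u\in\mathcal F$ vanishes on the support of a stress, then $u=0$.
\end{lemma}

\begin{proof}
Let $\psi$ be the lifting of that stress, normalized by (\ref{odd}). Suppose that $Z=\{p:u_p=0\}$ is not all of $Y$, and let $\omega'$ be the weights given by Lemma~\ref{alternative}. Each $p\notin Z$ lies in a cell. Let $\Pi_p$ be the affine function that agrees with $\psi$ there.

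If $pq$ is a strut, then $q$ lies in the closure of the same cell, so $\Pi_p(q)=\psi(q)$. If $pq$ is a cable, then the two open rays that prolong it miss the network and are parallel to none of its rays. They therefore lie in opposite cells $C_j$ and $C_{j+k}$, and $\Pi_p(q)=-\psi(q)$. Thus equilibrium of $\omega'$ at $p$ gives
\[
\sum_{pq\ \rm strut}\omega'_{pq}(\psi(p)-\psi(q))=\sum_{pq\ \rm cable}\omega'_{pq}(\psi(p)+\psi(q)).
\]
Put $g_p=u_p/\psi(p)$ outside $Z$ and $g_p=0$ on $Z$. Multiplying the last equation by $\psi(p)|g_p|^2$ and summing over $p\notin Z$, we obtain
\[
\cQ_{\omega'}(u)=\sum_{pq\ \rm strut}\omega'_{pq}\psi(p)\psi(q)|g_p-g_q|^2+\sum_{pq\ \rm cable}\omega'_{pq}\psi(p)\psi(q)|g_p+g_q|^2 .
\]
Since $\cQ_{\omega'}(u)\le0$, all terms vanish. So $u_q=\Pi_p(q)g_p$ whenever $p\notin Z$ and $\omega'_{pq}>0$. As $u$ is a flex, such a member either is perpendicular to $g_p$ or is \emph{level}, meaning that $\Pi_p(q)=\Pi_p(p)$.

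A level member is a strut with both endpoints outside $Z$. At such an endpoint $p$, the other members of the support lie on one line, along which $\Pi_p$ is not constant. So the level members at $p$ are in equilibrium by themselves. This is impossible at an extreme point of their union, and hence there are no level members.

Now start at a point $p\notin Z$ of the support of $\omega'$, and follow struts along the line perpendicular to $g_p$ in the direction in which $\Pi_p$ increases. We stay outside $Z$ and, by equilibrium, end at an endpoint $p_1$ of a cable $p_1q_1$ on this line. By equilibrium again, struts lead from $p_1$ to the zero of $\Pi_p$ on this line. If $q_1$ is not that zero, then $q_1\notin Z$, and struts lead from $q_1$ to the same point. Hence $p_1q_1$ is a chain and $u_{p_1}\ne0$. This contradicts $u\in\mathcal F$.
\end{proof}

By Lemmas~\ref{alternative} and \ref{energy}, each $u\in\mathcal F$ is an infinitesimal isometry on the support of some stress. There are finitely many supports, and a real vector space is not a finite union of proper subspaces. So one support serves for all $u\in\mathcal F$. By Lemma~\ref{pinned}, restriction to this support is injective on $\mathcal F$. Hence $\dim\mathcal F\le3$, and Theorem~\ref{backbone} is proved.

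\section{Proof of Theorem~\ref{ring}}

We begin with two elementary lemmas. The first uses the Delaunay triangles of a saturated packing, as in the proof of Thue's theorem in \cite{ChWa}.

\begin{lemma}\label{area}
Let $X$ be an extremal set of $n$ points with diameter $2R$. Consider any family of non-overlapping rhombi whose sides are struts, and write their acute angles as $\pi/3+\phi$, where $0\le\phi\le\pi/6$. Then
\[
n=\frac{2\pi}{\sqrt3}R^2+O(R),\qquad \area(\conv X)=\pi R^2-O(R),\qquad \sum\phi=O(R).
\]
Moreover, for large $n$, every disk of radius $R/2$ in $\conv X$ contains a point of $X$.
\end{lemma}

\begin{proof}
For $r<R$, some translate of the triangular lattice has at least $2\pi r^2/\sqrt3$ points in a disk of radius $r$, and it must have fewer than $n$. So $n\ge2\pi R^2/\sqrt3$.

Extend $X$ to a maximal separated subset of the plane and take a Delaunay triangulation. The triangles have sides at least $1$ and circumradius at most $1$. So their largest angles lie in $[\pi/3,2\pi/3]$, and their areas are at least $\sqrt3/4$. Struts are edges of the triangulation, so each rhombus is the union of two triangles. Counting angles shows that at least $2n$ triangles have a vertex in $X$. They lie within distance $2$ of $\conv X$, whose perimeter is at most $2\pi R$. Thus
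\[
\frac{\sqrt3}{2}n+\sum\Big(\sin\big(\tfrac\pi3+\phi\big)-\sin\tfrac\pi3\Big)\le\area(\conv X)+4\pi R+4\pi .
\]
Since $\area(\conv X)\le\pi R^2$ by the isodiametric inequality, the three estimates follow. An empty disk of radius $R/2$ would allow us to subtract $\pi(R/2-2)^2$ on the right, which is impossible for large $R$.
\end{proof}

\begin{lemma}\label{pentagon}
Suppose that a pentagon with unit sides has separated vertices, and that two of its side vectors are equal to $v$. Then its side vectors are $v,v,-v,ve^{2\pi i/3},ve^{-2\pi i/3}$.
\end{lemma}

\begin{proof}
Suppose first that the two sides are adjacent, say with vertices $-1,0,1$. The other two vertices are at distance $1$ from $1$ and from $-1$, respectively, and at distance at least $1$ from $0$. So their real parts are at least $1/2$ and at most $-1/2$. They are at distance $1$ from each other, and the claim follows.

Otherwise the vertices are $p_1,\dots,p_5$ with $p_2-p_1=p_4-p_3=v$. Let $0$ be the common midpoint of $p_1p_4$ and $p_2p_3$. From $|p_1-p_3|\ge1$ we get $|p_1|^2\ge3/4$, so $|p_5|^2=1-|p_1|^2\le1/4$. Then $|p_5-p_2|^2+|p_5-p_3|^2=2|p_5|^2+1/2<2$, a contradiction.
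\end{proof}

Let $V$ be a separated set, not contained in a line, and let $P=\conv V$. The points of $V$ on $\bd P$ divide it into $b(V)$ segments, which we call the \emph{sides} of $P$ and orient counterclockwise. A side is \emph{long} if its length exceeds $1$. Let $E(V)$ be the number of unit distances in $V$, and let $\Gamma(V)$ be the plane graph formed by the unit segments and the long sides.

The next proposition is the heart of the paper. We consider a sequence of extremal sets $X$ of diameter $2R\to\infty$ and omit the index of the sequence. We assume that $R^{-1}\conv X$ converges to the unit disk centered at $0$. By Lemma~\ref{area} and the equality case of the isodiametric inequality, this holds whenever $0$ is the midpoint of a cable.

\begin{proposition}\label{core}
Suppose that $X$ has $o(R)$ unit triangles. Let $V\subset X$ with $0\in P=\conv V$, and assume the following.
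\begin{itemize}
\item[(a)] $\Gamma(V)$ is $2$-connected, and $E(V)+b(V)\ge2|V|-o(R)$.
\item[(b)] One can mark at most one long side in each bounded face of $\Gamma(V)$ so that the unmarked long sides have total length $o(R)$.
\item[(c)] The points of $V$ on $\bd P$ have modulus $(1+o(1))R$, and every limit of $R^{-1}P$ is centrally symmetric. If sides of bounded length converge to a point $x$ after scaling by $R^{-1}$, then their directions converge to $ix$.
\end{itemize}
Then, along a subsequence, $\Gamma(V)$ has a bounded face that contains the disk of radius $(1-o(1))R$ about $0$ and has $(2\pi+o(1))R$ unit sides.
\end{proposition}

\begin{proof}
We pass to subsequences without further comment. The proof has five steps.

\medskip\noindent
\emph{Step 1: the excess of the faces.} By \emph{faces} we mean the bounded faces of $\Gamma(V)$, which are simple polygons, together with one \emph{digon} for each unit side of $P$. The digon is placed outside $P$. It has one unit side, directed clockwise along $P$, and a second side, directed counterclockwise, which we count as long. Every unit edge then has a face on each side.

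For a face $F$ with $e(F)$ unit sides and $l(F)$ long sides put $\ex(F)=e(F)+2l(F)-4$. Euler's formula and (a) give
\begin{equation}\label{euler}
\sum_F\ex(F)=4|V|-2E(V)-2b(V)-4\le o(R).
\end{equation}
Digons and unit triangles have excess $-1$, and all other faces have nonnegative excess. A face with four unit sides and no long side is a \emph{rhombus}, and we call all other faces \emph{irregular}. Since $b(V)\le2\pi R$, it follows from (\ref{euler}) that the irregular faces have $O(R)$ sides in all, of total length $O(R)$.

A \emph{dart} is a unit side of an irregular face, oriented so that the face is on its left. A dart with midpoint $p$ and direction $v$ defines the point $(p/R,v)$. Give each of these points mass $1/R$. The resulting measures converge weakly to a finite measure $m$.

Similarly, for fixed $e$ and $l$, record the scaled position $x$ and the side vectors of each irregular face with $e(F)=e$ and $l(F)=l$. Give each face mass $1/R$ and pass to the limit. Let $\lambda$ be the sum of these limit measures over all $e$ and $l$. It is a measure on \emph{limit faces}. There are $o(R)$ unit triangles and, by (b), $o(R)$ faces with $l\ge2$. So a limit face either has $l=0$ and $e\ge5$, or has $l=1$. Its vertices are separated. If $l=1$, then (c) shows that $|x|=1$ and that the long side is $ix$ times a number $\ell\ge1$.

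We can write $m=m^\lambda+m^\infty$, where $m^\lambda$ counts the darts of the limit faces. The remainder $m^\infty\ge0$ is the limit measure of the darts of the \emph{large} faces, those with more than $M$ sides, where $M\to\infty$ sufficiently slowly. There are $o(R)$ large faces, so (\ref{euler}) gives
\begin{equation}\label{limit-euler}
\int\ex\,d\lambda+\int 1\,dm^\infty\le0 .
\end{equation}

\medskip\noindent
\emph{Step 2: zones.} A \emph{zone} is a maximal sequence of unit edges in which consecutive edges are opposite sides of a rhombus. Its \emph{length} is the number of these rhombi, possibly $0$. The edges of a zone are parallel, and each step advances by at least $\sqrt3/2$ in the direction normal to them. So a zone has two ends, which are darts of opposite directions. Every dart is an end of exactly one zone, and every rhombus is a crossing of two zones.

Two zones cross at most once. To see this, apply an affine map that makes the edges of the first horizontal and those of the second vertical, and consider the polygonal paths through the midpoints of their edges. Let $p$ and $q$ be consecutive crossings along the first path, with $p$ the lower. Extend the part of the second path between $p$ and $q$ by two horizontal rays to the graph of a function. Between $p$ and $q$ the first path does not meet this graph. But it starts above the graph and ends below it, a contradiction.

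For $\kappa=1,1/2,1/3,\dots$, let $m_\kappa\le m$ be the limit measure of the ends of the zones of length at least $\kappa R$. Let $m_0$ be the increasing limit of these measures. Call a function $G(x,v)$ \emph{odd} if $G(x,-v)=-G(x,v)$. If $G$ is odd and Lipschitz, then pairing the two ends of each shorter zone gives $\int G\,d(m-m_\kappa)=O(\kappa)$. So $m-m_0$ is invariant under $v\mapsto-v$, and
\begin{equation}\label{balance}
\int G\,dm=\int G\,dm_0\quad\text{for every bounded odd Borel function }G .
\end{equation}

\begin{claim}\label{atoms}
The set $\{(x,v):|x|=1,\ v=\pm ix\}$ has $m_0$-measure zero.
\end{claim}

\begin{proof}
Let $v$ lie in the support of the distribution of directions under $m_\kappa$, and fix $\eta>0$. The number of zones of length at least $\kappa R$ with direction within $\eta$ of $\pm v$ is at least a constant times $R$. By Lemma~\ref{area}, only $O(R/\eta)$ rhombi have $\phi>\eta$. So one of these zones crosses at least $\kappa R/2$ distinct zones whose directions are within $2\eta$ of $\pm ve^{\pm i\pi/3}$. Letting $\eta\to0$, we see that these four directions together have $m$-measure at least $\kappa$. Hence there are only finitely many such $v$.

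Next let $\rho<\kappa/4$. A zone of length at least $\kappa R$ with an end in a given disk of radius $\rho R$ must leave that disk. Only $O(\rho R)$ unit edges lie within distance $1$ of its boundary. So the distribution of positions under $m_\kappa$ has no atoms. On the set in question each direction occurs at only two positions, and the claim follows.
\end{proof}

\medskip\noindent
\emph{Step 3: tight faces.} If $|x|=1$, we describe a direction $v$ at $x$ by $w=iv/x$. Thus $w=-1$ is the counterclockwise tangent, and the unit side of a digon has $w=1$. Let $H(x,v)$ be $1$ if $|x|=1$ and $w=-1$, let it be $-1$ if $|x|=1$ and $w=1$, and let it be $0$ otherwise. For a limit face $F$, let $\beta(F)$ be the sum of $H$ over its darts. By (\ref{balance}) and Claim~\ref{atoms} we have $\int H\,dm=0$. So (\ref{limit-euler}) becomes
\begin{equation}\label{tight}
\int(\ex-\beta)\,d\lambda+\int(1-H)\,dm^\infty\le0 .
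\end{equation}

\begin{claim}\label{types}
Every limit face satisfies $\ex\ge\beta$. If equality holds, then $|x|=1$ and the face is of one of the following types.
\begin{itemize}
\item[(I)] It is a digon.
\item[(II)] Its non-real darts $w$ are $e^{i\alpha}$ and $e^{-i\alpha}$, where $0<\alpha\le\pi/3$.
\item[(III)] It has no long side, it has four non-real darts, and its remaining $\beta\in\{1,2,3\}$ darts are $-1$.
\end{itemize}
\end{claim}

\begin{proof}
If $|x|<1$, then $\ex\ge1$ and $\beta=0$. Let $|x|=1$. Let $\nu$ be the number of non-real darts and $\tau$ the number of darts equal to $1$, so that $e-\beta=\nu+2\tau$.

If $l=1$, then $\ex-\beta=\nu+2\tau-2$, and the non-real darts have sum $\beta+\ell$. In particular $\nu\ne1$. If $\nu=0$, then $\beta=-\ell\le-1$, so $\tau\ge1$, and $\tau=1$ gives a digon. If $\nu\ge2$, then $\ex\ge\beta$. Equality forces $\nu=2$ and $\tau=0$, so the two non-real darts have a real sum of at least $1$. This is type (II).

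If $l=0$, then $\ex-\beta=\nu+2\tau-4$, and the non-real darts have sum $\beta$. Suppose that $\nu+2\tau\le4$. Since $e\ge5$, we have $1\le\beta<\nu$. If $\nu=2$, then $\beta=\tau=1$, which is type (II) with equality. If $\nu=3$, then $\tau=0$ and $\beta=2$, which Lemma~\ref{pentagon} excludes. If $\nu=4$, we have type (III) with equality.
\end{proof}

Both integrands in (\ref{tight}) are therefore nonnegative. Hence $\lambda$ is carried by the faces of types (I)--(III), and $m^\infty$ is carried by $\{|x|=1,\ v=ix\}$.

Suppose that some face $F$ has perimeter at least $\kappa R$ along a subsequence, where $\kappa>0$ is fixed. By (b), the number of its unit sides is at least $\kappa R/3$, so $F$ is large. All but $o(R)$ of its darts are close to $\{|x|=1,\ v=ix\}$. Therefore the scaled boundary of $F$ converges to a closed curve consisting of a counterclockwise arc of the unit circle, of length $L>0$, and possibly a chord, which is the limit of the marked side. The winding numbers of this curve are $0$ and $1$, so $L\le2\pi$. If $L<2\pi$, then $R^{-1}P$ converges to the circular segment bounded by the arc and the chord, contrary to (c). So $L=2\pi$, and $F$ is the face required by the proposition.

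From now on assume that all faces have perimeter $o(R)$. We derive a contradiction.

\medskip\noindent
\emph{Step 4: a single lattice orientation.} Since $\area(F)\le\per(F)^2$, the irregular faces have total area $o(R^2)$. As $0\in P$, the sum of $p\wedge v$ over the darts of a face is at most twice its area. On the set that carries $m^\infty$ we have $x\wedge v=1$. Hence $m^\infty=0$, and $m$ is carried by $\{|x|=1\}$.

All sides of $P$ have length $o(R)$, so by (c) the polygon $R^{-1}P$ converges to the unit disk. By (b), the length of the sides of $P$ in any face exceeds the number of its darts only by errors whose total is $o(R)$. Consequently,
\begin{equation}\label{positive}
m(\{x\in I\})>0\quad\text{for every open arc $I$ of the unit circle.}
\end{equation}

\begin{claim}\label{single}
There is a unit vector $\zeta$ such that $m_0$ is carried by $\{v^6=\zeta^6\}$.
\end{claim}

\begin{proof}
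On each rhombus put $f=v^6$, where $v$ is the direction of one of its sides, and put $f=0$ elsewhere. The two possible values on a rhombus differ by at most $6\phi$. By Lemma~\ref{area} and the bound on the number of darts, $f$ has total variation $O(R)$. So the functions $f(R\,\cdot)$ are bounded in $BV$, and they converge in $L^1$ to a function $f_\infty$ with $|f_\infty|=1$ on the unit disk.

Let $\varphi$ be smooth with compact support in the open unit disk, and put $\varphi_R=\varphi(\cdot/R)$. Apply the divergence theorem to $\int f\,\nabla\varphi_R$ on each rhombus. A pair of opposite sides of direction $v$ contributes the value of $f$ times a vector of size $O(1/R)$. Replacing this value by $v^6$ for every pair changes the total by $O(\sum\phi/R)=O(1)$. The new sum telescopes along the zones and leaves only the darts that meet the support of $\varphi_R$. There are $o(R)$ of these. Dividing by $R$, we get $\int f_\infty\nabla\varphi=0$. Thus $f_\infty$ is a constant $\zeta^6$ on the disk.

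Fix $\kappa,\eta>0$. The zones of length at least $\kappa R$ with $|v^6-\zeta^6|>\eta$ contain $o(R^2)$ rhombi, because $|f-\zeta^6|>\eta/2$ on all but $O(R/\eta)$ of them. So there are $o(R)$ such zones.
\end{proof}

\medskip\noindent
\emph{Step 5: the contradiction.} In the coordinate $w$, the six directions with $v^6=\zeta^6$ form a set
\[
\Lambda_\gamma=\{e^{i(\gamma+\pi/6+j\pi/3)}:j\in\mathbb Z\},
\]
where $\gamma$ changes at unit speed as $x$ moves along the circle.

\begin{claim}\label{certificate}
There is $\gamma_0>0$ such that for $0<\gamma<\gamma_0$ there is an odd function $g_\gamma(w)$, bounded and Borel in $(\gamma,w)$, that vanishes on $\Lambda_\gamma\cup\{\pm1\}$ and has positive sum over the darts of every face of type (II) or (III).
\end{claim}

\begin{proof}
A nonzero vector of length less than $2$ is the sum of a unique unordered pair of unit vectors. Put $a=e^{i(\gamma+\pi/6)}$ and $a'=e^{i(\gamma-\pi/6)}$. Define unit vectors $s,s',r,r',t,t'$, continuous in $\gamma$ near $0$, by
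\[
s+s'=a+a'-1,\qquad r-t=1-a-s,\qquad r'-t'=1-a'-s' .
\]
They are labelled so that at $\gamma=0$ the prime is complex conjugation and, to four decimals,
\[
a=0.8660+0.5i,\quad s=0.3660+0.9306i,\quad t=0.7963+0.6050i,\quad r=0.5642-0.8256i .
\]
The numerical comparisons below are made at $\gamma=0$. They are strict, so they persist for small $\gamma$.

Let $\varrho$ be the odd function on the circle given by $\varrho(w)=\re w$ on $\Lambda_\gamma\cup\{\pm1\}$, by
\[
\varrho(s)=\varrho(s')=0.37,\qquad \varrho(t)=\varrho(t')=\varrho(-r)=\varrho(-r')=0.12,
\]
and by $\varrho=0$ at all points not determined by these rules. Put $g_\gamma(w)=\re w-\varrho(w)$. We have $\varrho(a),\varrho(a')<0.867$. At every non-real point other than $a,a',s,s',t,t',-r,-r'$ we have $\varrho<0.001$.

If $w$ is non-real and $\re w\ge1/2$, then $g_\gamma(w)>0$ unless $w\in\{a,a'\}$. Since $\gamma\ne0$, the vectors $a$ and $a'$ are not conjugate. This settles type (II).

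For type (III), the four non-real darts have sum $\beta$. We must show that the sum $\Sigma$ of $\varrho$ over them is less than $\beta$. Call $a$ and $a'$ \emph{flat}.

Let $\beta=3$. Four flat darts have real sum about $3.46$, so at most three darts are flat. Thus $\Sigma\le3\cdot0.867+0.37<3$.

Let $\beta=2$. If at most one dart is flat, then $\Sigma\le0.867+3\cdot0.37<2$. Suppose that two darts are flat. If a third belonged to $\{a,a',s,s'\}$, then the modulus of the fourth would be one of $0.78$, $1.61$, $0.94$, $1.93$, $0.12$, to two decimals. This is impossible, so $\Sigma\le2\cdot0.867+2\cdot0.12<2$.

Let $\beta=1$, so that the face is a pentagon. If two darts coincide, then by Lemma~\ref{pentagon} all darts are sixth roots of unity, and $\Sigma=0$. So assume that the darts are distinct. If none is flat, then $\Sigma\le2\cdot0.37+2\cdot0.12<1$. If two are flat, then the other two non-real darts are $-s$ and $-s'$, and $\Sigma\le2\cdot0.867-2\cdot0.37<1$. It remains to treat exactly one flat dart. By the symmetry at $\gamma=0$ we may take it to be $a$.

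If $s$ is a dart, then the other two non-real darts are $r$ and $-t$, and $\Sigma\le0.867+0.37-2\cdot0.12<1$.

If $s'$ were a dart, then the five darts would have arguments close to
\[
180^\circ,\quad194.2^\circ,\quad291.5^\circ,\quad30^\circ,\quad42.5^\circ .
\]
Consecutive darts form an angle of at most $120^\circ$, because the vertices are separated. So each of the first two darts could be adjacent only to the other and to the third. This is impossible in a pentagon.

Finally, suppose that neither $s$ nor $s'$ is a dart. If two of $t,t',-r,-r'$ were darts, then the modulus of the remaining non-real dart would be one of $1.54$, $1.93$, $0.30$, $0.73$, $0.94$, $1.36$. So at most one of them is a dart, and $\Sigma\le0.867+0.12+0.002<1$.
\end{proof}

Let $I$ be an open arc of the unit circle on which $0<\gamma<\gamma_0$. Define $G(x,v)=g_{\gamma(x)}(iv/x)$ for $x\in I$, and $G=0$ elsewhere. By (\ref{balance}) and Claim~\ref{single} we have $\int G\,dm=0$. Since $m=m^\lambda$, Claim~\ref{certificate} shows that $\lambda$-almost every face with $x\in I$ is a digon. Now apply (\ref{balance}) and Claim~\ref{atoms} to the restriction of $H$ to $I$. Each digon contributes $-1$, so the digons with $x\in I$ also have measure zero. This contradicts (\ref{positive}) and proves Proposition~\ref{core}.
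\end{proof}

We now check the hypotheses of Proposition~\ref{core} for a backbone.

\begin{lemma}\label{faces}
Let $Y$ be the backbone of a reduced extremal set. Then $\conv Y$ is a polygon, the points of $Y$ on its boundary are exactly the endpoints of cables, and $E(Y)+b(Y)\ge2|Y|-15$. The graph $\Gamma(Y)$ is $2$-connected. Its bounded faces are convex, and each has at most one long side.
\end{lemma}

\begin{proof}
Suppose that $p\in Y$ is not an endpoint of a cable. Then its struts do not lie in a closed half-plane bounded by a line through $p$. Otherwise moving $p$ away from that half-plane would lengthen them, contrary to (\ref{reduced}). Also, $Y$ does not consist of a single cable, again by (\ref{reduced}). This gives the statements about $\conv Y$. It also shows that $\Gamma(Y)$ is connected and that all angles of its bounded faces are less than $\pi$. So these faces are convex, and $\Gamma(Y)$ is $2$-connected. By the theorem of Hopf and Pannwitz \cite{HoPa}, the number of cables is at most the number of their endpoints. So the inequality follows from Theorem~\ref{backbone}.

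Suppose that a face has two long sides. The line through their midpoints meets no strut. Translate the points of $Y$ on one side of this line slightly toward it, perpendicularly to the line. This preserves the struts and shortens every cable that crosses the line. By (\ref{reduced}), no cable crosses the line. But there are endpoints of cables on both sides, so two cables are disjoint, a contradiction.
\end{proof}

\begin{corollary}\label{big-face}
Consider a sequence of reduced extremal sets of diameter $2R\to\infty$ with $o(R)$ unit triangles and with backbones $Y$. Along a subsequence, $\Gamma(Y)$ has a convex face $Q$ that contains a disk of radius $(1-o(1))R$, has $(2\pi+o(1))R$ unit sides, and has at most one long side.
\end{corollary}

\begin{proof}
Put the origin at the midpoint of a cable and take $V=Y$. Conditions (a) and (b) follow from Lemma~\ref{faces}. Each vertex $p$ of $\conv Y$ lies on a cable $pq$, and so $|p|=(1+o(1))R$ and $q=-p+o(R)$. This gives the first sentence of (c).

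Let $pp'$ be a side of bounded length, with scaled limit position $x$ and limit direction $v$. From $|p'-q|\le|p-q|$ we get $\langle v,x\rangle\le0$, and a cable at $p'$ gives $\langle v,x\rangle\ge0$. Since $q$ lies to the left of the side, $v=ix$. So (c) holds, and Proposition~\ref{core} applies.
\end{proof}

Suppose that Theorem~\ref{ring} fails for some $\varepsilon$. Then there are extremal sets with $n\to\infty$ and $o(\sqrt n)$ unit triangles, each having a neighborhood in which no extremal set satisfies (i)--(iii). Choose in each neighborhood a reduced extremal set with no new unit triangles. By Lemma~\ref{area}, $R$ is of order $\sqrt n$, so Corollary~\ref{big-face} gives polygons $Q$ satisfying (i) and (ii). The interior of a face of $\Gamma(Y)$ contains no point of $Y$, so (iii) holds too. This contradiction proves Theorem~\ref{ring}.

\section{Proof of Theorem~\ref{main}}

A semialgebraic set is locally path connected. So if the theorem fails, there is a sequence $n\to\infty$, and for each such $n$ a connected component of the space of extremal sets, all of whose members have $o(R)$ unit triangles, uniformly. Choose a reduced set $X$ in each component, and let $Q$ be the face given by Corollary~\ref{big-face}.

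If $Q$ has no long side, put $Q^+=Q$. Otherwise let $Q^+$ be the union of $Q$ and the part of $\conv X$ beyond its long side. The endpoints of that side are extreme points of $\conv X$, so $Q^+$ is a convex polygon. Its boundary consists of the unit sides of $Q$ and of a part $B$, possibly empty, of the boundary of $\conv X$. The perimeter of $Q^+$ is at most $2\pi R$, so $B$ has length $o(R)$.

Let $z_1,\dots,z_N$ be the points of $X$ in $Q^+$ other than the vertices of $Q$. Keep all other points fixed, and let $z_1,\dots,z_N$ move in $Q^+$ subject to the whole set being separated. All sets obtained in this way lie in $\conv X$, so they are extremal. They form a compact semialgebraic set. On its connected component containing $X$, choose a set $X'$ that maximizes $\sum|z_j|^2$. By our assumption, $X'$ has $o(R)$ unit triangles.

Two kinds of constraints can be active at $X'$: a moving point is at distance $1$ from another point, or a moving point lies on a side of $Q^+$. We claim that
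\begin{equation}\label{rigid}
\text{no nonzero velocity of $z_1,\dots,z_N$ preserves all active constraints to first order.}
\end{equation}
Indeed, move the points linearly with such a velocity or with its negative. The active distances do not decrease, and points on sides of $Q^+$ stay on the lines of those sides. So both motions are admissible for a short time. One of them increases the strictly convex function $\sum|z_j|^2$, which proves (\ref{rigid}). In particular, there are at least $2N$ active constraints.

Let $V=X'\cap Q^+$, and let $Q$ have $N_0$ vertices, so that $|V|=N+N_0$. A moving point cannot lie on a unit side of $Q$, and only $o(R)$ separated points lie on $B$. So there are $o(R)$ active constraints of the second kind. A unit segment from a moving point to a point of $X'$ outside $Q^+$ would cross a unit side of $Q$, which is impossible. So all active constraints of the first kind are unit distances in $V$. Adding the unit sides of $Q$, we get
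\[
E(V)\ge2N-o(R)+N_0-1,\qquad b(V)\ge N_0 .
\]
Hence $E(V)+b(V)\ge2|V|-o(R)$.

The graph $\Gamma(V)$ is $2$-connected. Otherwise some nonempty set of points in the interior of $\conv V$ would be joined to the rest of the graph through at most one vertex. These are moving points, and rotating them about that vertex, or translating them if there is none, would contradict (\ref{rigid}). So condition (a) of Proposition~\ref{core} holds.

The unit sides of $Q$ are sides of $\conv V$, so the long sides of $\conv V$ have total length $o(R)$. This gives (b). Finally, $Q\subset\conv V\subset\conv X$, so $R^{-1}\conv V$ and $R^{-1}\conv X'$ converge to the unit disk. This gives (c).

By Proposition~\ref{core}, along a subsequence $\Gamma(V)$ has a face whose interior contains a disk of radius $R/2$. This disk lies in $Q^+$, so it contains no point of $X'$. That contradicts Lemma~\ref{area} and completes the proof of Theorem~\ref{main}.

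\end{document}
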